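\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Hh}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{tht}{Theorem}
\newtheorem{thd}{Definition}
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}
\newtheorem{thc}[tht]{Corollary}

\title{A Resolvent Inequality and the Wedge Algebra of the Bullough--Dodd Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the scattering function of the Bullough--Dodd model, at any coupling for which it has bound state poles. We prove that the left and right wedge-local fields of Cadamuro and Tanimoto, smeared with zero-free test functions, are essentially self-adjoint and commute strongly. They generate an asymptotically complete Borchers triple with scattering function $S$. The main tool is an inequality for the resolvent of an imaginary shift.
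\end{abstract}

\textbf{Key words:} integrable quantum field theory, bound states, strong commutativity, Borchers triple

\section{Introduction}

The inverse scattering problem of two-dimensional quantum field theory asks for a model with a prescribed factorizing S-matrix. In the operator-algebraic approach one first looks for the observables localized in the wedge $W=\{x\in\R^2: x_1<-|x_0|\}$. They should form a {\it Borchers triple} $(\cM,U,\Omega)$. Here $\cM$ is a von Neumann algebra, $U$ is a unitary representation of $\R^2$ of positive energy with $U(x)\cM U(x)^*\subseteq\cM$ for $x\in W$, and $\Omega$ is a $U$-invariant vector which is cyclic and separating for $\cM$. For one scalar particle the S-matrix is given by a meromorphic function $S$, and two cases occur. If $S$ has no poles in the strip $0<\Im z<\pi$, the triple was constructed by Schroer \cite{Sch} and Lechner \cite{L1}, \cite{L2}. Poles in this strip correspond to bound states, and they destroy the wedge-locality of the fields used in these papers. The standard example of the second case is the Bullough--Dodd model \cite{AFZ}, whose particle is a bound state of two copies of itself.

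In all that follows $\beta:=\pi/3$, the number $\varepsilon\in(0,\beta)$ is fixed, and
\begin{equation}\label{defS}
S(z):=\frac{\sinh z+\ii\sin\beta}{\sinh z-\ii\sin\beta}\cdot
\frac{\sinh z-\ii\sin(\beta-\varepsilon)}{\sinh z+\ii\sin(\beta-\varepsilon)}\cdot
\frac{\sinh z-\ii\sin(\beta+\varepsilon)}{\sinh z+\ii\sin(\beta+\varepsilon)} .
\end{equation}
This is the Bullough--Dodd function with coupling parameter $1\pm3\varepsilon/\pi$. Thus the whole range $(0,2)$ of couplings is covered, except for the value $1$, at which the poles disappear.

Cadamuro and Tanimoto \cite{CT1}, \cite{CT2} found candidates for the generators of $\cM$ and $\cM'$. They add to Lechner's fields a {\it bound state operator}, which shifts rapidities by $\mp\ii\beta$, and they show that the resulting left and right fields commute {\it weakly}, that is, as forms on a dense domain. This does not imply that spectral projections commute. The problem left open in \cite{CT1} is to find self-adjoint realizations of the fields which commute {\it strongly}. Tanimoto studied the one-particle operators in \cite{T1}. In \cite{T2} he reduced the problem, under additional assumptions on $S$, to the essential self-adjointness of the sum of the left and right bound state operators, and he proved this property for at most two particles. As far as we know, the case of three or more particles has remained open, and no Borchers triple with a bound state pole in its scattering function has been constructed.

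We solve this problem for the function \eqref{defS}. The method has a parallel in the work of Ostrovskyi and Schm\"udgen \cite{OS} on the relation $AB=qBA$, whose basic solutions also involve imaginary shifts. They replace a relation between unbounded operators by one between resolvents, which holds on the whole Hilbert space once a certain range is known to be dense. We make a similar replacement for an inequality in the two-particle space. In its unbounded form the inequality gives only an a priori estimate. Its resolvent form holds for {\it every} $S$-symmetric vector, so it can be summed over all pairs of particles before anything is known about the $n$-particle operator.

Section \ref{sums} contains two general facts on sums of positive operators. The resolvent inequality is derived in Section \ref{resolvent}. In Section \ref{bound} we prove that the sum of the left and right bound state operators is self-adjoint for every particle number (Theorem \ref{selfadj}). Strong commutativity of the fields (Theorem \ref{strong}) is the subject of Section \ref{fields}. In Section \ref{triple} we obtain the Borchers triple, compute all its scattering states and determine its modular group. The existence of observables localized in bounded regions is a further problem, which we do not treat.

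We use the following notation. Inner products are linear in the second argument. The domain of an operator $A$ is $\cD(A)$, and $R_\lambda(A)=(A-\lambda I)^{-1}$. Functions are identified with multiplication operators, and $f^\#(z):=\overline{f(\bar z)}$. By $H^p(a,b)$ we mean the Hardy space of the strip $a<\Im z<b$. Recall that Cauchy's theorem applies to the boundary lines for functions of class $H^1(a,b)$.

\section{General considerations on sums of positive operators}\label{sums}

For a positive self-adjoint operator $A$ and $\delta>0$ we put
\[
A^{[\delta]}:=A(I+\delta A)^{-1}=\delta^{-1}I-\delta^{-2}R_{-1/\delta}(A).
\]
This operator is bounded and positive, and $A^{[\delta]}f\to Af$ as $\delta\to0$ for $f\in\cD(A)$. The following proposition is a version of a classical argument, see \cite{BCP}, \cite{Ok}.

\begin{thp}\label{yosida}
Let $A_1,\dots,A_r$ be positive self-adjoint operators, let $\cK$ be a closed subspace, and let $\omega_1,\dots,\omega_r\in\C$ with $\Re\omega_j\ge0$. Suppose that the operators $L_\delta:=\sum_j\omega_jA_j^{[\delta]}$ leave $\cK$ invariant and that there is a constant $C$ such that
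\begin{equation}\label{apriori}
\sum_j\|A_j^{[\delta]}f\|^2\le C\bigl(\|L_\delta f\|^2+\|f\|^2\bigr)\quad\text{for}\quad f\in\cK,\ \delta>0 .
\end{equation}
Then $L:=\sum_j\omega_jA_j$, with domain $\cK\cap\bigcap_j\cD(A_j)$, is a densely defined closed operator on $\cK$. If the assumptions hold for the numbers $\overline{\omega_j}$ as well, then $L^*=\sum_j\overline{\omega_j}A_j$ with the same domain.
\end{thp}

\begin{proof}
Clearly, $L$ maps into $\cK$ and $\Re\langle f,Lf\rangle\ge0$. Let $h\in\cK$. Since $L_\delta$ is bounded and $\Re L_\delta\ge0$, the equation $(L_\delta+I)f_\delta=h$ has a solution $f_\delta\in\cK$ with $\|f_\delta\|\le\|h\|$. By \eqref{apriori} the vectors $A_j^{[\delta]}f_\delta$ are bounded. Along a sequence $\delta\to0$ we therefore have weak limits $f_\delta\to f$ and $A_j^{[\delta]}f_\delta\to h_j$. For $e\in\cD(A_j)$,
\[
\langle h_j,e\rangle=\lim\,\langle f_\delta,A_j^{[\delta]}e\rangle=\langle f,A_je\rangle .
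\]
Hence $f\in\cD(A_j)$, $A_jf=h_j$ and $(L+I)f=h$. So $(L+I)^{-1}$ is a contraction defined on all of $\cK$, and $L$ is closed. If $h\perp\cD(L)$, then $0=\Re\langle f,h\rangle\ge\|f\|^2$, so $h=0$.

Finally, $L^*+I$ is injective and extends the surjective operator $\sum_j\overline{\omega_j}A_j+I$. Hence the two coincide.
\end{proof}

Let $T:=e^{-\beta P}$ on $L^2(\R)$, where $P=\ii\frac{d}{d\theta}$. For $s>0$ the domain of $T^s$ consists of the boundary values on $\R$ of the functions in $H^2(-s\beta,0)$, and $T^sf=f(\cdot-\ii s\beta)$. Likewise $\cD(T^{-s})=H^2(0,s\beta)$ and $T^{-s}f=f(\cdot+\ii s\beta)$, see e.g. \cite[Section 3]{OS}. Consequently,
\begin{equation}\label{mult}
w(\cdot-\ii s\beta)\,T^s\subseteq T^sw\quad\text{for}\quad w\in H^\infty(-s\beta,0).
\end{equation}

\begin{thl}\label{orth}
Let $w$ be a function of modulus one on $\R^n$. Suppose that, as a function of the first variable, $w$ belongs to $H^\infty(0,s\beta)$ for some $s>0$, with a bound independent of the other variables. Put $A:=T$ and $B:=w^*T^{-1}w$, where $T$ acts in the first variable. Then there is a constant $C$ such that
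\[
|\langle A^{[\delta]}f,B^{[\delta]}f\rangle|\le\tfrac14\bigl(\|A^{[\delta]}f\|^2+\|B^{[\delta]}f\|^2\bigr)+C\|f\|^2
\quad\text{for}\quad f\in L^2(\R^n),\ \delta>0 .
\]
\end{thl}

\begin{proof}
By \eqref{mult}, applied to $w^\#$, the operator $B^s=w^\#T^{-s}w$ maps its domain into $\cD(A^s)$, and $A^sB^s$ is a restriction of the bounded operator $w^\#(\cdot-\ii s\beta)\,w$. Let $c$ be a bound for its norm. If $E$ and $F$ denote the spectral projections of $A$ and $B$ for the interval $(b,\infty)$, then
\[
\|EF\|=\|(A^{-s}E)\,A^sB^s\,(B^{-s}F)\|\le cb^{-2s}.
\]
We fix $b$ such that this is at most $\frac14$. Since $A^{[\delta]}(I-E)$ and $B^{[\delta]}(I-F)$ have norms at most $b$, we get
\[
|\langle A^{[\delta]}f,B^{[\delta]}f\rangle|\le\tfrac14\|A^{[\delta]}f\|\,\|B^{[\delta]}f\|+b\|f\|\bigl(\|A^{[\delta]}f\|+\|B^{[\delta]}f\|\bigr).
\]
This gives the assertion with $C=4b^2$.
\end{proof}

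\section{The scattering function and a resolvent inequality}\label{resolvent}

The function $S$ is $2\pi\ii$-periodic and tends to $1$ as $\Re z\to\pm\infty$. So it is bounded outside any union of discs of fixed radius around its poles.

\begin{thl}\label{propS}
$(i)$ $S(-z)=S(z+\ii\pi)=S^\#(z)=S(z)^{-1}$, $S(0)=-1$, and
\begin{equation}\label{bootstrap}
S(z+\ii\beta)\,S(z-\ii\beta)=S(z).
\end{equation}

$(ii)$ In the strip $0\le\Im z\le\pi$ the only poles of $S$ are $\ii\beta$ and $2\ii\beta$. They are simple, with residues $-\ii\rho$ and $\ii\rho$, where $\rho>0$.

$(iii)$ In the strip $-\beta\le\Im z\le0$ the only pole of $S$ is $-\ii(\beta-\varepsilon)$. It is simple, with residue $-\ii r$, where $r>0$.

$(iv)$ $\Re S(\theta+\ii\beta)>0$ for real $\theta\ne0$.
\end{thl}

\begin{proof}
(i): Only \eqref{bootstrap} needs a proof. Put
\[
k(z):=\coth\tfrac z2\,\tanh\tfrac{z+\ii\varepsilon}2\,\tanh\tfrac{z-\ii\varepsilon}2 .
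\]
From the identity $\tanh\frac{z-\ii\alpha}2\tanh\frac{z-\ii(\pi-\alpha)}2=\frac{\sinh z-\ii\sin\alpha}{\sinh z+\ii\sin\alpha}$ we obtain $S(z)=k(z-\ii\beta)k(z-2\ii\beta)$. Since $k(z)k(z-\ii\pi)=1$, this yields \eqref{bootstrap}.

(ii) and (iii): In the strip $0\le\Im z\le\pi$ the poles are $\ii\beta$ and $2\ii\beta$, and the zeros are $\ii(\beta\pm\varepsilon)$ and $\ii(2\beta\pm\varepsilon)$. The real function $S(\ii y)$ equals $-1$ at $y=0$, and its only zero in $[0,\beta]$ is the simple zero $\beta-\varepsilon$. Therefore $S(\ii y)\to+\infty$ as $y\uparrow\beta$, and $S(-\ii y)=S(\ii y)^{-1}\to-\infty$ as $y\uparrow\beta-\varepsilon$. Together with $S(\ii\pi-z)=S(z)$ this gives the signs of the residues.

(iv): Since $S(-\theta+\ii\beta)=\overline{S(\theta+\ii\beta)}$, we may assume that $\theta>0$. Then $S(\theta+\ii\beta)=k(\theta)k(\theta-\ii\beta)$ and $k(\theta)>0$. For $0<\alpha<\pi$ the argument of $\tanh\frac{\theta-\ii\alpha}2$ is $-\gamma(\alpha)$, where $\gamma(\alpha):=\arctan(\sin\alpha/\sinh\theta)\in(0,\frac\pi2)$. Hence
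\[
\arg S(\theta+\ii\beta)=\gamma(\beta)-\gamma(\beta-\varepsilon)-\gamma(\beta+\varepsilon).
\]
Because $\gamma(\beta-\varepsilon)<\gamma(\beta)<\gamma(\beta+\varepsilon)$, this number lies in $(-\frac\pi2,0)$.
\end{proof}

The formula $(\Sigma f)(\theta):=S(\theta)f(-\theta)$ defines a self-adjoint unitary on $L^2(\R)$. Let $\cK_\pm$ be its eigenspaces for the eigenvalues $\pm1$ and $\Pi_\pm$ the corresponding projections. The next proposition is the crucial step of the paper.

\begin{thp}\label{key}
If $f\in\cK_+$ and $\delta>0$, then
\begin{equation}\label{keyineq}
\langle R_{-\delta}(T)f,\,\Sigma\,R_{-\delta}(T)f\rangle\ge0 .
\end{equation}
\end{thp}

\begin{proof}
We first prove an inequality for the unbounded operator $T$ on the complementary subspace:
\begin{equation}\label{unbounded}
\|\Pi_+Tv\|\le\|\Pi_-Tv\|\quad\text{for}\quad v\in\cK_-\cap\cD(T).
\end{equation}
Consider $G(z):=v^\#(z+\ii\beta)\,v(-z-\ii\beta)\,S(z)$. The first two factors are in $H^2(-\beta,0)$. On $\R$ we have $G=\overline{Tv}\cdot\Sigma Tv$. Using $v(-\theta)=-v(\theta)/S(\theta)$ and \eqref{bootstrap} we find $G(\theta-\ii\beta)=-|v(\theta)|^2/S(\theta+\ii\beta)$. By Lemma \ref{propS}(iii) and the residue theorem,
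\[
\langle Tv,\Sigma Tv\rangle=-\int_\R\frac{|v(\theta)|^2}{S(\theta+\ii\beta)}\,d\theta-2\pi r\,|v(-\ii\varepsilon)|^2 .
\]
The left-hand side is $\|\Pi_+Tv\|^2-\|\Pi_-Tv\|^2$. The real part of the right-hand side is nonpositive by Lemma \ref{propS}(iv). This proves \eqref{unbounded}.

Next we show that the positive operator $\Pi_-T$ with domain $\cK_-\cap\cD(T)$ is self-adjoint on $\cK_-$. We have $\Sigma T\Sigma=w^*T^{-1}w$ with $w=1/S$, and $w\in H^\infty(0,s\beta)$ for $s\beta<\beta-\varepsilon$. By Lemma \ref{orth}, the operators $A_1=T$ and $A_2=\Sigma T\Sigma$ satisfy \eqref{apriori} with $\omega_1=\omega_2=1$. The operator $A_1^{[\delta]}+A_2^{[\delta]}$ commutes with $\Sigma$, so Proposition \ref{yosida} applies with $\cK=\cK_-$. On $\cK_-\cap\cD(T)$ we have $A_1+A_2=2\Pi_-T$, and the claim follows.

Now put $h:=R_{-\delta}(T)f$. By what we have just proved, there is a vector $v\in\cK_-\cap\cD(T)$ with $(\Pi_-T+\delta I)v=\Pi_-h$. Since $f\perp v$,
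\[
0=\langle f,v\rangle=\langle h,(T+\delta I)v\rangle=\|\Pi_-h\|^2+\langle\Pi_+h,\Pi_+Tv\rangle .
\]
From \eqref{unbounded} and the positivity of $\Pi_-T$ we get
\[
\|\Pi_+Tv\|\le\|\Pi_-Tv\|\le\|(\Pi_-T+\delta I)v\|=\|\Pi_-h\| .
\]
Thus $\|\Pi_-h\|\le\|\Pi_+h\|$, which is \eqref{keyineq}.
\end{proof}

\section{The bound state operators}\label{bound}

We put $g:=\sqrt{2\pi\rho}$, with $\rho$ from Lemma \ref{propS}(ii).

\begin{thd}
$\cT$ is the set of all functions $\xi\in H^2(0,\pi)\cap H^\infty(0,\pi)$ which have no zeros in the open strip and are positive on the line $\Im z=\pi/2$.
\end{thd}

By reflection, $\overline{\xi(\theta+\ii y)}=\xi(\theta+\ii(\pi-y))$ for $\xi\in\cT$ and $0\le y\le\pi$. We regard $\xi$ also as a vector of $L^2(\R)$. The set $\cT$ contains the Gaussians $e^{-(z-s-\ii\pi/2)^2}$, $s\in\R$, so it is total in $L^2(\R)$. Representations of the kind given in the next lemma go back to \cite{T1}.

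\begin{thl}\label{unitary}
Let $\xi\in\cT$. There is a function $u=e^\ell$, with $\ell$ holomorphic for $|\Im z|<\pi/2$, such that $|\ell(z)|\le C\cosh\Re z$ for $|\Im z|\le\beta$ and
\begin{equation}\label{funceq}
|u(\theta)|=1,\qquad u(\theta-\ii\beta)=g\,\xi(\theta+\ii\beta)\,u(\theta)\quad\text{for}\quad\theta\in\R .
\end{equation}
Each such $u$ belongs to $H^\infty(-\beta,0)$, and the positive self-adjoint operator $A(\xi):=u^*Tu$ is the closure of $g\,\xi(\cdot+\ii\beta)\,T$.
\end{thl}

\begin{proof}
The function $H(z):=-\log(g\,\xi(z+\ii\pi/2))$ is holomorphic for $|\Im z|<\pi/2$ and real on $\R$, and its real part is bounded below. By the Herglotz formula in the variable $e^z$ we have $|H(z)|\le C\cosh\Re z$ on each closed substrip. For $|\Im z|<\beta/2$ we define
\[
\ell(z):=\frac1{2\ii\beta}\int_\R H(s)\bigl(\tanh3(z-s)+\tanh3s\bigr)\,ds .
\]
Then $\ell$ is imaginary on $\R$ and $\ell'(z)=\frac3{2\ii\beta}\int_\R H(z+s)\cosh^{-2}(3s)\,ds$. The last formula gives the continuation of $\ell$ and the required bound. The kernel has period $\ii\beta$ and simple poles at $z-s=\pm\ii\beta/2$, so the Plemelj formula yields $\ell(z+\ii\beta/2)-\ell(z-\ii\beta/2)=H(z)$. Setting $z=\theta-\ii\beta/2$ we obtain \eqref{funceq}.

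Let $u$ be any function as in the statement. It is bounded on both boundary lines of the strip $-\beta<\Im z<0$, hence in the strip by the Phragm\'en--Lindel\"of principle. Thus $g\,\xi(\cdot+\ii\beta)T\subseteq u^*Tu$ by \eqref{mult}. For $\nu>0$ put
\[
c_\nu(z):=\exp\bigl(-\nu\cosh\tfrac54z\bigr).
\]
Since $\frac54\beta<\frac\pi2$, we have $|c_\nu|\le1$ for $|\Im z|\le\beta$, and $c_\nu/u$ is bounded there. For $f\in\cD(u^*Tu)$ it follows from \eqref{mult} that
\begin{equation}\label{cutoff}
c_\nu f\in\cD(T)\quad\text{and}\quad u^*Tu\,c_\nu f=c_\nu(\cdot-\ii\beta)\,u^*Tuf .
\end{equation}
Letting $\nu\to0$ we see that $\cD(T)$ is a core for $u^*Tu$.
\end{proof}

We write $u_\xi$ for such a function $u$. For $\eta\in\cT$ let $B(\eta):=u_\eta T^{-1}u_\eta^*$ be the complex conjugate of the operator $A(\eta)$. It is the closure of $g\,\eta(\cdot+2\ii\beta)\,T^{-1}$.

Let us recall the $S$-symmetric Fock space \cite{L1}. The operators
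\[
(\Sigma_j\Psi)(\theta_1,\dots,\theta_n):=S(\theta_{j+1}-\theta_j)\,\Psi(\dots,\theta_{j+1},\theta_j,\dots),\qquad 1\le j<n,
\]
represent the adjacent transpositions in a unitary representation $\sigma\mapsto\Sigma(\sigma)$ of the symmetric group on $L^2(\R^n)$. Let $\Hh_n$ be the space of invariant vectors and $\Pi_n$ the projection onto it. We put $\Hh_0=\C\Omega$ and $\Hh=\bigoplus_n\Hh_n$, and $\Psi_n$ denotes the component of $\Psi\in\Hh$ in $\Hh_n$. The antiunitary involution $(J\Psi)(\theta_1,\dots,\theta_n):=\overline{\Psi(\theta_n,\dots,\theta_1)}$ satisfies $J\Sigma_jJ=\Sigma_{n-j}$, so it acts on $\Hh$. With the abbreviations
\[
\theta':=(\theta_2,\dots,\theta_n),\qquad t(z):=\prod_{j=2}^nS(z-\theta_j)
\]
we have
\begin{equation}\label{cycle}
(\Sigma_1\cdots\Sigma_{n-1}\Psi)(\theta_1,\theta')=t(\theta_1)^{-1}\,\Psi(\theta',\theta_1).
\end{equation}

Fix $\xi,\eta\in\cT$. Let $A_1$ be the operator $A(\xi)$ acting in the first variable of $L^2(\R^n)$, and let $B_n$ be $B(\eta)$ acting in the last variable. They commute with $\Sigma(\sigma)$ if $\sigma(1)=1$ or $\sigma(n)=n$, respectively. Hence the operators
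\[
A_{\sigma(1)}:=\Sigma(\sigma)A_1\Sigma(\sigma)^*,\qquad B_{\sigma(n)}:=\Sigma(\sigma)B_n\Sigma(\sigma)^*
\]
are well defined. By \eqref{cycle}, $B_1=t^*B(\eta)t$, where $t$ and $B(\eta)$ act in the first variable. For $j\ne k$ the pair $\{A_j,B_k\}$ is unitarily equivalent to $\{A_1,B_n\}$, so $A_j$ and $B_k$ commute strongly.

\begin{thd}
The {\rm bound state operators} on $\Hh_n$ are
\[
\chi_n(\xi):=\sum_{k=1}^nA_k\quad\text{on}\quad\Hh_n\cap\cD(A_1),\qquad
\chi_n'(\eta):=\sum_{k=1}^nB_k\quad\text{on}\quad\Hh_n\cap\cD(B_n).
\]
We put $\chi_0(\xi)=\chi_0'(\eta)=0$ and $\cE_n:=\cD(\chi_n(\xi))\cap\cD(\chi_n'(\eta))$.
\end{thd}

Thus $\chi_n(\xi)=n\Pi_nA_1$ and $\chi_n'(\eta)=J\chi_n(\eta)J$, as in \cite{CT1}, \cite{T2}. We omit the test functions when no confusion is possible.

\begin{tht}\label{selfadj}
Let $\xi,\eta\in\cT$ and $n\ge1$.

$(i)$ The operators $\chi_n$ and $\chi_n'$ are self-adjoint. On their domains we have $\|A_1\Psi\|\le\|\chi_n\Psi\|$ and $\|B_n\Psi\|\le\|\chi_n'\Psi\|$, respectively.

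$(ii)$ If $|\omega|=1$ and $\Re\omega\ge0$, then $\chi_n+\omega\chi_n'$ is closed on the dense domain $\cE_n$, and its adjoint is $\chi_n+\overline\omega\chi_n'$ on $\cE_n$. In particular, $\chi_n+\chi_n'$ is self-adjoint on $\cE_n$.
\end{tht}

\begin{proof}
(i): Let $\Psi\in\Hh_n$ be arbitrary. We claim that for $j\ne k$,
\begin{equation}\label{pairs}
\langle A_j^{[\delta]}\Psi,A_k^{[\delta]}\Psi\rangle=\langle A_1^{[\delta]}\Psi,\Sigma_1A_1^{[\delta]}\Psi\rangle\ge0 .
\end{equation}
The equality follows from the invariance of $\Psi$. The unitary $\prod_ku_\xi(\theta_k)$ commutes with all $\Sigma_j$, so in proving the inequality we may replace $A(\xi)$ by $T$. We pass to the variables $\theta=\theta_2-\theta_1$ and $\frac12(\theta_1+\theta_2)$, and take the Fourier transform in the latter. This decomposes $L^2(\R^n)$ into a direct integral of copies of $L^2(\R,d\theta)$. On each fibre $\Sigma_1$ acts as $\Sigma$, and $A_1$ acts as $cT^{-1}$ with a number $c>0$ depending on the fibre. Since $(cT^{-1})^{[\delta]}=c\,R_{-c\delta}(T)$, the inequality follows from Proposition \ref{key}.

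Put $X:=\sum_kA_k^{[\delta]}$ and $Y:=\sum_kB_k^{[\delta]}$. These operators commute with all $\Sigma_j$, so they leave $\Hh_n$ invariant. From \eqref{pairs} and its image under $J$ we get
\begin{equation}\label{squares}
\|X\Psi\|^2\ge\sum_k\|A_k^{[\delta]}\Psi\|^2,\qquad\|Y\Psi\|^2\ge\sum_k\|B_k^{[\delta]}\Psi\|^2 .
\end{equation}
By Proposition \ref{yosida}, $\chi_n$ and $\chi_n'$ are self-adjoint. The norm estimates follow from \eqref{squares} by letting $\delta\to0$.

(ii): For $j\ne k$ we have $\langle A_j^{[\delta]}\Psi,B_k^{[\delta]}\Psi\rangle\ge0$, because the two operators are positive and commute. Each pair $\{A_k,B_k\}$ is unitarily equivalent to $\{A_1,B_1\}$, hence to $\{T,w^*T^{-1}w\}$ with $w=t\,u_\xi^\#u_\eta^\#$. As a function of $\theta_1$, $w$ is in $H^\infty(0,\beta/2)$ uniformly in $\theta'$, by Lemmas \ref{propS}(ii) and \ref{unitary}. So Lemma \ref{orth} applies to the terms with $j=k$. Together with \eqref{squares} we obtain
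\[
\|(X+\omega Y)\Psi\|^2\ge\tfrac12\sum_k\bigl(\|A_k^{[\delta]}\Psi\|^2+\|B_k^{[\delta]}\Psi\|^2\bigr)-C_n\|\Psi\|^2 ,
\]
where $C_n$ does not depend on $\delta$. The same holds for $\overline\omega$, and Proposition \ref{yosida} gives the assertion.
\end{proof}

It is convenient to have a domain which does not depend on the test functions. Let $\cD_n$ be the space of all $\Psi\in\Hh_n$ which are in the domain of $T$ with respect to $\theta_1$ and in the domain of $T^{-1}$ with respect to $\theta_n$. We put $\cD_0=\cE_0=\C\Omega$.

\begin{thl}\label{core}
$\cD_n\subseteq\cE_n$, and $\cD_n$ is dense in $\cE_n$ for the norm $\|\Psi\|+\|\chi_n\Psi\|+\|\chi_n'\Psi\|$.
\end{thl}

\begin{proof}
The inclusion follows from Lemma \ref{unitary}. Let $\Psi\in\cE_n$ and $\Psi^\nu:=\prod_kc_\nu(\theta_k)\,\Psi$. By \eqref{cutoff} and its complex conjugate we have $\Psi^\nu\in\cD_n$, $A_1\Psi^\nu\to A_1\Psi$ and $B_n\Psi^\nu\to B_n\Psi$ as $\nu\to0$.
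\end{proof}

\section{Strong commutativity of the fields}\label{fields}

For $f\in L^2(\R)$ and $\Phi\in\Hh_{n-1}$ we put
\[
a^*(f)\Phi:=\sqrt n\,\Pi_n(f\otimes\Phi),\qquad b^*(f)\Phi:=\sqrt n\,\Pi_n(\Phi\otimes f).
\]
These maps from $\Hh_{n-1}$ to $\Hh_n$ have norms at most $\sqrt n\,\|f\|$. Their adjoints are denoted by $a(f)$ and $b(f)$. Clearly, $a^*(f)$ and $b^*(h)$ commute. From the formula
\[
(b^*(h)\Phi)(\theta_1,\dots,\theta_n)=n^{-1/2}\sum_{k}h(\theta_k)\prod_{j>k}S(\theta_j-\theta_k)\,\Phi(\theta_1,\dots,\widehat{\theta_k},\dots,\theta_n)
\]
one reads off, as in \cite{L1}, that on $\Hh_n$
\begin{equation}\label{ab}
[a(f),b^*(h)]=\int_\R\overline{f(\theta)}\,h(\theta)\prod_{j=1}^nS(\theta_j-\theta)\,d\theta .
\end{equation}

\begin{thd}
Let $\cD$ be the algebraic direct sum of the spaces $\cD_n$. For $\xi,\eta\in\cT$ the {\rm left} and {\rm right fields} are the symmetric operators on $\cD$ given by
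\begin{align*}
\varphi(\xi)&:=a^*(\xi)+a(\xi)+\textstyle\bigoplus_n\chi_n(\xi),\\
\varphi'(\eta)&:=J\varphi(\eta)J=b^*(\overline\eta)+b(\overline\eta)+\textstyle\bigoplus_n\chi_n'(\eta).
\end{align*}
\end{thd}

The domain $\cD$ is dense by Theorem \ref{selfadj}(ii) and Lemma \ref{core}. For $\Psi\in\cD_n$ and almost all $\theta'$, the function $\Psi(z):=\Psi(z,\theta')$ is in $H^2(-\beta,0)$, and $t\Psi$ is in $H^2(0,\beta)$ by \eqref{cycle}. Suppressing $\theta'$ we have
\begin{equation}\label{action}
\begin{aligned}
(A_1\Psi)(\theta)&=g\,\xi(\theta+\ii\beta)\,\Psi(\theta-\ii\beta),\\
(B_1\Psi)(\theta)&=g\,\eta(\theta+2\ii\beta)\,t(\theta)^{-1}\,(t\Psi)(\theta+\ii\beta).
\end{aligned}
\end{equation}

\begin{thl}\label{regular}
Let $\Psi\in\cD_n$. For almost all $\theta'$ the functions $\Psi(z)$ and $F_\Psi(z):=t(z+\ii\beta)\Psi(z)$ are holomorphic in a neighbourhood of $\R$. Moreover, $F_\Psi\in L^2(\R^n)$.
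\end{thl}

\begin{proof}
Put $y:=(\beta-\varepsilon)/2$. Since $1/S\in H^\infty(0,y)$ and $t\Psi\in\cD(T^{-1})$, the vector $\Psi$ is in $\cD(T)\cap\cD(T^{-y/\beta})$ with respect to $\theta_1$. Thus $\Psi(\cdot,\theta')\in H^2(-\beta,y)$ for almost all $\theta'$, and all derivatives of $\Psi$ with respect to $\theta_1$ are in $L^2(\R^n)$. All derivatives of $S$ are bounded on $\R$, so by $S$-symmetry the same holds for each variable. Hence $\Psi$ is continuous. Because $S(0)=-1$, it vanishes whenever two of its arguments coincide.

For almost all $\theta'$ the numbers $\theta_2,\dots,\theta_n$ are distinct. The poles of $t(z+\ii\beta)$ in the strip $|\Im z|\le y$ are then simple and located at these points, where $\Psi(z)$ vanishes. So $F_\Psi\in H^2(-y,y)$. On the lines $\Im z=\pm y$ we have $|F_\Psi|\le C|\Psi|$ with $C$ independent of $\theta'$. The $L^2$-norm of $F_\Psi$ on $\R$ is dominated by its norms on these two lines. Integration over $\theta'$ gives the last assertion.
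\end{proof}

The next proposition is the weak commutativity discovered in \cite{CT1}. Since we need it on the domain $\cD$, we include a proof.

\begin{thp}\label{weak}
For $\xi,\eta\in\cT$ and $\Phi,\Psi\in\cD$ we have
\[
\langle\varphi(\xi)\Phi,\varphi'(\eta)\Psi\rangle=\langle\varphi'(\eta)\Phi,\varphi(\xi)\Psi\rangle .
\]
\end{thp}

\begin{proof}
By symmetry it suffices to treat $\Psi\in\cD_n$ and $\Phi\in\cD_m$ with $m\in\{n-2,n-1,n\}$. For $m=n-2$ the assertion says that $a^*(\xi)$ and $b^*(\overline\eta)$ commute. In the other two cases we use the following consequence of Lemma \ref{propS}(i):
\begin{equation}\label{twoforms}
F_\Psi(z)=t(z+\ii\beta)\,\Psi(z)=t(z+2\ii\beta)\,(t\Psi)(z),\qquad t(z+2\ii\beta)=t(z-\ii\beta)^{-1}.
\end{equation}
Away from the points $\theta_2,\dots,\theta_n$, the factor $t(z+\ii\beta)$ is bounded for $-\beta\le\Im z\le0$, and $t(z+2\ii\beta)$ is bounded for $0\le\Im z\le\beta$. By Lemma \ref{regular} it follows that $F_\Psi\in H^2(-\beta,\beta)$ for almost all $\theta'$.

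{\it Case $m=n-1$.} The operators $B_2,\dots,B_n$ act only in the last $n-1$ variables, and $A_1,\dots,A_{n-1}$ act only in the first $n-1$ variables. Therefore
\begin{align*}
\langle a^*(\xi)\Phi,\chi_n'\Psi\rangle-\langle\chi_{n-1}'\Phi,a(\xi)\Psi\rangle&=\sqrt n\,\langle\xi\otimes\Phi,B_1\Psi\rangle,\\
\langle b^*(\overline\eta)\Phi,\chi_n\Psi\rangle-\langle\chi_{n-1}\Phi,b(\overline\eta)\Psi\rangle&=\sqrt n\,\langle\Phi\otimes\overline\eta,A_n\Psi\rangle
=\sqrt n\,\langle t^{-1}(\overline\eta\otimes\Phi),A_1\Psi\rangle ,
\end{align*}
where the last equality follows from \eqref{cycle}. We must show that the right-hand sides agree. It is enough to check that for almost all $\theta'$,
\[
\int_\R\overline{\xi(\theta)}\,(B_1\Psi)(\theta)\,d\theta=\int_\R\eta(\theta)\,t(\theta)\,(A_1\Psi)(\theta)\,d\theta .
\]
By \eqref{action} and \eqref{twoforms} these are the integrals of $g\,\xi(z+2\ii\beta)\,\eta(z+\ii\beta)\,F_\Psi(z)$ over the lines $\Im z=\beta$ and $\Im z=-\beta$. This function is in $H^1(-\beta,\beta)$, so the integrals are equal.

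{\it Case $m=n$.} Put $\lambda:=\xi\eta$ and define functions of $\theta_1,\dots,\theta_n$ by
\[
K:=\int_\R\lambda(\theta)\prod_{j=1}^nS(\theta-\theta_j)\,d\theta,\qquad
M:=\sum_{k=1}^n\lambda(\theta_k+\ii\beta)\prod_{j\ne k}S(\theta_k-\theta_j+\ii\beta).
\]
By \eqref{ab} and its adjoint, the commutator of $a^*(\xi)+a(\xi)$ and $b^*(\overline\eta)+b(\overline\eta)$ is multiplication by $\overline K-K$. The integral of the integrand of $K$ over $\R+\ii\pi$ is $\overline K$. Replacing $\ii\beta$ by $2\ii\beta$ in $M$ gives $\overline M$. Hence the residue theorem and Lemma \ref{propS}(ii) yield, for distinct $\theta_1,\dots,\theta_n$,
\begin{equation}\label{residues}
K-\overline K=2\pi\ii\,(-\ii\rho M+\ii\rho\overline M)=g^2(M-\overline M).
\end{equation}

We now turn to the bound state operators. For $j\ne k$ we have $\langle A_j\Phi,B_k\Psi\rangle=\langle B_k\Phi,A_j\Psi\rangle$ by strong commutativity. By \eqref{action} and \eqref{twoforms}, $\overline{A_1\Phi}\cdot B_1\Psi$ is the boundary value on the line $\Im z=\beta$ of the function $g^2\lambda(z+\ii\beta)\,\Phi^\#(z)F_\Psi(z)\in H^1(0,\beta)$. Shifting the contour to $\R$ we get
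\[
\langle A_1\Phi,B_1\Psi\rangle=g^2\int_{\R^n}\lambda(\theta_1+\ii\beta)\,t(\theta_1+\ii\beta)\,\overline\Phi\,\Psi .
\]
This integral converges absolutely by Lemma \ref{regular}, and $\overline\Phi\Psi$ is a symmetric function. Hence $\sum_k\langle A_k\Phi,B_k\Psi\rangle=g^2\int M\,\overline\Phi\Psi$. Interchanging $\Phi$ and $\Psi$ and conjugating, we conclude that
\[
\langle\chi_n\Phi,\chi_n'\Psi\rangle-\langle\chi_n'\Phi,\chi_n\Psi\rangle=g^2\int_{\R^n}(M-\overline M)\,\overline\Phi\,\Psi .
\]
By \eqref{residues} this cancels the contribution of $\overline K-K$.
\end{proof}

\begin{tht}\label{strong}
For all $\xi,\eta\in\cT$ the operators $\varphi(\xi)$ and $\varphi'(\eta)$ are essentially self-adjoint on $\cD$, and the spectral projections of their closures commute.
\end{tht}

\begin{proof}
Let $Z_\pm$ be the closure of $\varphi(\xi)\pm\ii\varphi'(\eta)$. By Proposition \ref{weak},
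\begin{equation}\label{formalnormal}
\|Z_\pm\Psi\|^2=\|\varphi(\xi)\Psi\|^2+\|\varphi'(\eta)\Psi\|^2\quad\text{for}\quad\Psi\in\cD .
\end{equation}
Hence $\cD(Z_+)=\cD(Z_-)$, and $\|Z_+\Psi\|=\|Z_-\Psi\|$ on this domain. Obviously, $Z_-\subseteq Z_+^*$. We prove that equality holds.

Put $V:=a^*(\xi)+a(\xi)-\ii\,(b^*(\overline\eta)+b(\overline\eta))$. For any $\Psi\in\Hh$ the component $(V\Psi)_n$ is defined, since it involves only $\Psi_{n-1}$ and $\Psi_{n+1}$. Let $\Psi\in\cD(Z_+^*)$. For $\Phi\in\cD_n$ we have
\[
\langle(\chi_n+\ii\chi_n')\Phi,\Psi_n\rangle=\langle\Phi,(Z_+^*\Psi)_n-(V\Psi)_n\rangle .
\]
By Lemma \ref{core} and Theorem \ref{selfadj}(ii) it follows that $\Psi_n\in\cE_n$ and
\[
(Z_+^*\Psi)_n=(\chi_n-\ii\chi_n')\Psi_n+(V\Psi)_n .
\]
Let $\zeta_k$ be the operator which multiplies $\Hh_n$ by $\max(0,1-n/k)$. Then $\zeta_k\Psi\in\cD(Z_-)$ by Lemma \ref{core}, and $Z_-\zeta_k\Psi=\zeta_kZ_+^*\Psi+[V,\zeta_k]\Psi$. The bounds for the creation operators give $\|[V,\zeta_k]\|\le Ck^{-1/2}$. Letting $k\to\infty$ we obtain $\Psi\in\cD(Z_-)$.

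Thus $Z_+^*=Z_-$, and $Z_+$ is normal. By the spectral theorem its real and imaginary parts are strongly commuting self-adjoint operators, and the core $\cD$ of $Z_+$ is a core for both. Their restrictions to $\cD$ are $\varphi(\xi)$ and $\varphi'(\eta)$.
\end{proof}

From now on $\varphi(\xi)$ and $\varphi'(\eta)$ denote the self-adjoint closures.

\section{The wedge algebra and its scattering states}\label{triple}

Fix a mass $m>0$. We put $p(\theta):=m(\cosh\theta,\sinh\theta)$ and $x\cdot p:=x_0p_0-x_1p_1$. Translations and boosts act on $\Hh_n$ by
\[
U(x)\Psi:=\prod_ke^{\ii x\cdot p(\theta_k)}\,\Psi,\qquad
(\Lambda_s\Psi)(\theta_1,\dots,\theta_n):=\Psi(\theta_1-s,\dots,\theta_n-s).
\]
The representation $U$ has positive energy, and $\Hh_1$ is its spectral subspace of mass $m$. For $\theta,y\in\R$ we have
\begin{equation}\label{damping}
|e^{\ii x\cdot p(\theta+\ii y)}|=\exp\bigl(m\sin y\,(x_1\cosh\theta-x_0\sinh\theta)\bigr).
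\end{equation}
It follows that $U(x)\cT\subseteq\cT$ for $x\in\overline W$. Clearly, $\Lambda_s\cT=\cT$.

\begin{thd}
$\cM$ is the von Neumann algebra generated by the spectral projections of the operators $\varphi(\xi)$, $\xi\in\cT$.
\end{thd}

\begin{tht}\label{borchers}
$(\cM,U,\Omega)$ is a Borchers triple. Moreover, $J\cM J\subseteq\cM'$ and $\Lambda_s\cM\Lambda_s^*=\cM$ for $s\in\R$.
\end{tht}

\begin{proof}
The inclusion $J\cM J\subseteq\cM'$ is Theorem \ref{strong}.

Let $x\in\overline W$ and $\xi\in\cT$. Since $p(\theta+\ii\beta)+p(\theta-\ii\beta)=p(\theta)$, the function $e^{-\ii x\cdot p}u_\xi$ satisfies the conditions of Lemma \ref{unitary} for $U(x)\xi$. Hence $A(U(x)\xi)=U(x)A(\xi)U(x)^*$. The formula defining $\varphi(\xi)$ makes sense on the algebraic sum of the spaces $\cD(\chi_n(\xi))$. It gives there a symmetric extension of an essentially self-adjoint operator, so the closure is again $\varphi(\xi)$. On these larger domains covariance is immediate, and we get $U(x)\varphi(\xi)U(x)^*=\varphi(U(x)\xi)$. Thus $U(x)\cM U(x)^*\subseteq\cM$. Boosts are treated in the same way.

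Let $\cK$ be the closure of $\cM\Omega$. The projection onto $\cK$ is in $\cM'$, so $\varphi(\xi)$ maps $\cK\cap\cD$ into $\cK$. Suppose that $\Hh_0,\dots,\Hh_n\subseteq\cK$. For $\Phi\in\cD_n$ the vector $\varphi(\xi)\Phi-a^*(\xi)\Phi$ is in $\Hh_{n-1}\oplus\Hh_n$, so $a^*(\xi)\Phi\in\cK$. Since $\cT$ is total and $\cD_n$ is dense, $\Hh_{n+1}\subseteq\cK$. By induction, $\Omega$ is cyclic for $\cM$. Then it is cyclic for $J\cM J\subseteq\cM'$, and therefore separating for $\cM$.
\end{proof}

It remains to show that this triple describes the Bullough--Dodd S-matrix. The next lemma says that the bound state operator does not contribute at large spacelike distances. We fix $\eta(z):=e^{-(z-\ii\pi/2)^2}$ and write $e_x:=U(x)\overline\eta\in\Hh_1$ and $d(x):=x_1-|x_0|$.

\begin{thl}\label{cluster}
For each $k\ge0$ there is a constant $C_k$ with the following property. If $Y\in U(y)\cM U(y)^*$ and $d(x-y)\ge0$, then
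\[
\bigl\|(Ye_x)_k-b^*(e_x)(Y\Omega)_{k-1}-b(e_x)(Y\Omega)_{k+1}\bigr\|\le C_k\,\|Y\|\,e^{-m\,d(x-y)/2}.
\]
\end{thl}

\begin{proof}
By translation we may assume that $y=0$. Then $\eta_x:=U(-x)\eta\in\cT$ and $\varphi'(\eta_x)\Omega=e_x$. Since $Y$ commutes with $\varphi'(\eta_x)$, we have $Ye_x=\varphi'(\eta_x)Y\Omega$. We approximate $Y\Omega$ by vectors of $\cD$ in the graph norm and use that $\chi_k'(\eta_x)$ is closed. This shows that $\Theta:=(Y\Omega)_k\in\cD(\chi_k'(\eta_x))$ and that the vector to be estimated is $\chi_k'(\eta_x)\Theta$. For $k=0$ it vanishes, so let $k\ge1$.

For $x=0$ we obtain $\|\chi_k'(\eta)\Theta\|\le C\|Y\|$. Hence $\|B(\eta)\Theta\|\le C\|Y\|$ by Theorem \ref{selfadj}(i), where $B(\eta)$ acts in the last variable. By Lemma \ref{unitary},
\[
e^{-\ii x\cdot p(\cdot+2\ii\beta)}\,B(\eta)\subseteq B(\eta_x).
\]
By \eqref{damping} the factor on the left has modulus at most $e^{-m\,d(x)/2}$. Since $\chi_k'(\eta_x)\Theta=k\,\Pi_kB(\eta_x)\Theta$, the assertion follows.
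\end{proof}

We use the Haag--Ruelle construction for wedge-localized operators, see \cite{BBS}, \cite{L2}, \cite{Du}. A Schwartz function $f$ on $\R^2$ is called {\it admissible} if $\tilde f(p):=\int f(x)e^{\ii p\cdot x}dx$ has compact support in $\{p_0>0,\ 0<p\cdot p<4m^2\}$. With $E(p_1):=(m^2+p_1^2)^{1/2}$ we define $f_\tau$ and the set of velocities of $f$ by
\[
\tilde f_\tau(p):=e^{\ii\tau(p_0-E(p_1))}\tilde f(p),\qquad\cV(f):=\{p_1/E(p_1):p\in\operatorname{supp}\tilde f\}.
\]
Integration by parts shows that $\|f_\tau\|_{L^1}$ grows at most polynomially. It also shows that, for each neighbourhood $O$ of $\{1\}\times\cV(f)$, the $L^1$-norm of $f_\tau$ outside $\tau O$ is $O(|\tau|^{-N})$ for all $N$. For $X\in\cM$ we put
\[
X(f_\tau):=\int f_\tau(x)\,U(x)XU(x)^*\,dx .
\]
Then $X(f_\tau)\Omega=\tilde f(p(\cdot))\,(X\Omega)_1$ is a one-particle vector which does not depend on $\tau$.

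\begin{tht}\label{scattering}
Let $X_1,\dots,X_n\in\cM$ be such that the functions $(X_j\Omega)_1$ are smooth. Let $f_1,\dots,f_n$ be admissible and $\psi_j:=X_j(f_j)\Omega$. If $\cV(f_1)<\dots<\cV(f_n)$, then
\[
\lim_{\tau\to+\infty}X_1(f_{1,\tau})\cdots X_n(f_{n,\tau})\,\Omega=\sqrt{n!}\;\Pi_n(\psi_1\otimes\dots\otimes\psi_n)
\]
in norm. If $\cV(f_1)>\dots>\cV(f_n)$, the same formula holds for $\tau\to-\infty$.
\end{tht}

\begin{proof}
We proceed by induction, the case $n=1$ being clear. Both limits are treated at once. Put $Y_\tau:=X_1(f_{1,\tau})\cdots X_{n-1}(f_{n-1,\tau})$. The function $(X_n\Omega)_1/\overline\eta$ is smooth. Multiplying $\tilde f_n$ by it, regarded as a function of $p_1$, we obtain an admissible function $h$ such that $\cV(h)\subseteq\cV(f_n)$ and
\[
\int h_\tau(x)\,e_x\,dx=\psi_n,\qquad\int\overline{h_\tau(x)}\,e_x\,dx=0\qquad\text{for all}\ \tau .
\]
The second equality holds because $\tilde h$ vanishes for negative energies.

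Choose $v$ strictly between $\cV(f_{n-1})$ and $\cV(f_n)$, and put $y:=\tau(1,v)$. In what follows, an error is called negligible if it is $O(|\tau|^{-N})$ for all $N$. Up to a negligible error in norm, $Y_\tau$ is an element of $U(y)\cM U(y)^*$, and its norm grows at most polynomially. Up to a negligible error in $L^1$, the function $h_\tau$ is supported where $d(x-y)\ge c|\tau|$, with some $c>0$. We apply Lemma \ref{cluster} and integrate against $h_\tau$. Since $b(\cdot)$ is antilinear, the annihilation term drops out. So for each $k$,
\[
(Y_\tau\psi_n)_k-b^*(\psi_n)(Y_\tau\Omega)_{k-1}\to0 .
\]
The functions $\tilde f_{j,\tau}$ have compact supports independent of $\tau$. Hence the vectors $Y_\tau\Omega$ and $Y_\tau\psi_n$ have uniformly bounded energy, and only finitely many $k$ occur. The assertion now follows from the induction hypothesis.
\end{proof}

\begin{thc}\label{smatrix}
The outgoing and the incoming scattering states of Theorem \ref{scattering}, together with $\Omega$, each form a total set in $\Hh$. The $n$-particle S-matrix is multiplication by $\prod_{j<k}S(|\theta_j-\theta_k|)$.
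\end{thc}

\begin{proof}
Averaging $X\in\cM$ over the boosts with a function of class $C_c^\infty(\R)$ gives an element of $\cM$ for which $(X\Omega)_1$ is smooth. Since $\Omega$ is cyclic, these functions are dense in $\Hh_1$. So for each interval of rapidities, the vectors $\psi_j$ with velocities in this interval are dense in its $L^2$-space.

Restriction to the chamber $\theta_1<\dots<\theta_n$, multiplied by $\sqrt{n!}$, is a unitary map from $\Hh_n$ onto the $L^2$-space of the chamber. Let $\cV(f_1)<\dots<\cV(f_n)$. The map sends the outgoing state $\sqrt{n!}\,\Pi_n(\psi_1\otimes\dots\otimes\psi_n)$ to $\psi_1\otimes\dots\otimes\psi_n$. It sends the incoming state $\sqrt{n!}\,\Pi_n(\psi_n\otimes\dots\otimes\psi_1)$ to the same function multiplied by $\prod_{j<k}S(\theta_k-\theta_j)$. Both assertions follow.
\end{proof}

The proof of the last corollary follows ideas of \cite{Mu} and \cite{BL}.

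\begin{thc}\label{modular}
The modular group of $(\cM,\Omega)$ is $\Delta^{\ii s}=\Lambda_{2\pi s}$, and $\cM'=J\cM J$.
\end{thc}

\begin{proof}
By Borchers' theorem \cite{Bo}, $\Delta^{\ii s}$ has the same commutation relations with the translations as $\Lambda_{2\pi s}$. So $V_s:=\Delta^{\ii s}\Lambda_{-2\pi s}$ commutes with $U$. It also commutes with the boosts, because they preserve $\cM$ and $\Omega$. Hence $V_s$ leaves $\Hh_1$ invariant and acts on it as a scalar $c(s)$ of modulus one.

For self-adjoint $X\in\cM$ the number $\langle X\Omega,\overline\eta\rangle=\langle X\Omega,\varphi'(\eta)\Omega\rangle$ is real, and it is nonzero for some $X$. Replacing $X$ by $V_sXV_s^*\in\cM$ we see that $c(s)$ is real. By continuity, $c(s)=1$. Now we apply Theorem \ref{scattering} to the operators $V_sX_jV_s^*$ and find that $V_s$ fixes all scattering states. Thus $V_s=I$ by Corollary \ref{smatrix}.

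The subalgebra $J\cM J$ of $\cM'$ is invariant under the boosts, that is, under the modular group, and it has $\Omega$ as a cyclic vector. By Takesaki's theorem \cite{Ta} such a subalgebra is all of $\cM'$.
\end{proof}

{\bf Remarks.} 1. The proof of Theorem \ref{selfadj} uses only that $u_\xi$ and $u_\eta$ belong to $H^\infty(-\beta,0)$ and have modulus one on $\R$. It therefore applies also when these functions have zeros. In Theorem \ref{strong} we have assumed that the test functions are zero-free. By Corollary \ref{modular}, $\cM$ is already the full commutant of the right fields, so no larger class of left fields commuting strongly with them can generate a larger algebra.

2. Proposition \ref{key} depends on parts (iii) and (iv) of Lemma \ref{propS}. These may fail for other scattering functions with bound state poles, for instance after multiplication of \eqref{defS} by further Blaschke factors. We make no claim about such functions.

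\end{document}
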